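\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matH}{\mathbb{H}}

\begin{document}

\title{Products of surfaces as hyperbolic $\pi$-orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the product of two surfaces of genus $4$ is a hyperbolic $\pi$-orbifold, made of $16$ right-angled $120$-cells. This gives a short proof of the theorem of Lin and Martelli that infinitely many closed symplectic four-manifolds are hyperbolic $\pi$-orbifolds.
\end{abstract}

\maketitle

A conjecture of LeBrun \cite{LeB} predicts that the Seiberg--Witten invariants of a closed oriented hyperbolic four-manifold are zero. By Taubes \cite{Tau}, it would prevent such a manifold from being symplectic. Orbifolds behave differently: Stover \cite{Sto} found a hyperbolic orbifold with underlying space $\mathbb{CP}^2$.

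Lin and Martelli \cite{LM} then showed that very mild singularities suffice. They call a hyperbolic four-orbifold a \emph{$\pi$-orbifold} if each non-trivial isotropy group is generated by an involution with eigenvalues $\{-1,-1,1,1\}$, and they prove that infinitely many closed symplectic four-manifolds carry such a structure. We give a simpler proof of their theorem, with examples that are visibly symplectic. Let $\Sigma_g$ be the closed orientable surface of genus $g$.

\begin{thm}
For all $m,n\geq 1$, the manifold $\Sigma_{3m+1}\times\Sigma_{3n+1}$ admits a hyperbolic $\pi$-orbifold structure. In particular, infinitely many closed symplectic four-manifolds admit one.
\end{thm}

All these orbifolds cover a single one $M\cong\Sigma_4\times\Sigma_4$. Its underlying space has Euler characteristic $36$, against $304$ for the smallest example in \cite{LM}, and its singular set consists of $100$ disjoint surfaces of genus $2$.

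Our starting point is an idea of Lin and Martelli. The facets of the $120$-cell form twelve rings, indexed by the vertices of an icosahedron. They divide the rings into two families of six and slice each family into ten blocks. The twenty blocks fit together like the facets of a product of two decagons, and a colouring produces $\Sigma_4\times\Sigma_4$. Each of their families consists of a vertex of the icosahedron and its five neighbours. The resulting orbifold has isotropy groups of order four, so they pass to a four-fold cover branched along $80$ Lagrangian tori, on which they build a symplectic form by methods of Gompf and Auroux.

We divide the icosahedron into two \emph{paths} instead. With this choice $\Sigma_4\times\Sigma_4$ is already a $\pi$-orbifold, so neither the branched cover nor the symplectic constructions are needed. The same choice lets us recognise the product of decagons by counting vertices, in place of the collapsibility check and the pictures in \cite{LM}.

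The two paths are dual to the two sides of a Hamiltonian cycle on the dodecahedron. Mednykh and Vesnin \cite{Med,VM} used such cycles to build hyperbolic double branched covers of $S^3$. Erokhovets \cite{Ero} extended their construction to higher dimensions by merging facets across disjoint faces of codimension two, as we do here, and showed that it never yields $S^4$ from a compact right-angled hyperbolic polyhedron.

Like the examples in \cite{LM}, ours have double branched covers that are hyperbolic manifolds. We do not know whether any of these is symplectic, and we make no claim about LeBrun's conjecture itself.

\medskip

\textit{Organization of the paper.} In Section \ref{colours} we recall how colourings produce orbifolds. We build $M$ in Section \ref{construction} and deduce the Theorem in Section \ref{symplectic}.

\section{Colourings and orbifolds}\label{colours}

The method of colourings goes back to L\"obell \cite{Lob} and Vesnin \cite{Ves}. Since we want orbifolds, we allow adjacent facets to have the same colour.

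\subsection{Colourings}
A \emph{colouring} of a compact convex polyhedron $Q$ is a map $\lambda$ from its facets to $(\matZ/2\matZ)^c$ whose image spans. It defines the piecewise-linear (PL) space
$$X(Q,\lambda)=\big(Q\times(\matZ/2\matZ)^c\big)/\!\sim,$$
where $(z,v)\sim(z,v+\lambda(F))$ whenever $z$ lies in the facet $F$. Hyperbolic polyhedra get their linear structure from the Klein model. We write $e_1,\dots,e_c$ for the standard basis of $(\matZ/2\matZ)^c$.

\begin{example}\label{decagons}
Let $D$ be a decagon with consecutive edges $E_k$, $k\in\matZ/10\matZ$. Colour $E_k$ with $e_1$ for $k$ odd and with $e_2$ for $k$ even. We get a closed connected surface, which is orientable because each gluing changes the parity of the sum of the coordinates of $v$. Its Euler characteristic is $4-20+10=-6$, so it is $\Sigma_4$.

Now colour the facets $E_k\times D$ of $D\times D$ with $e_1,e_2$ in the same way, and the facets $D\times E_l$ with $e_3$ for $l$ odd and $e_4$ for $l$ even. The gluings take place separately in the two factors, so the resulting space is $\Sigma_4\times\Sigma_4$.
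\end{example}

\subsection{Hyperbolic $\pi$-orbifolds}
Let $P\subset\matH^4$ be a compact right-angled polyhedron, and let $W$ be the group generated by the reflections $r_F$ in its facets. We use the basic theorem on reflection groups \cite[Chapter 6]{Dav}. The group $W$ is discrete, and each orbit meets $P$ exactly once. Its defining relations say that the $r_F$ are involutions and that reflections in adjacent facets commute. The stabiliser $W_z$ of $z\in P$ is a $\matZ/2\matZ$-vector space with basis the reflections in the facets containing $z$.

A colouring $\lambda$ therefore extends to an epimorphism $W\to(\matZ/2\matZ)^c$. If $\Gamma$ is its kernel, then $X(P,\lambda)=\matH^4/\Gamma$ is a closed hyperbolic orbifold. Call a $2$-face $F\cap F'$ \emph{monochromatic} if $\lambda(F)=\lambda(F')$.

\begin{lemma}\label{orbifold}
Suppose that every colour is one of $e_1,\dots,e_c$ and that the monochromatic faces are pairwise disjoint. Then $X(P,\lambda)$ is a hyperbolic $\pi$-orbifold, whose singular set is the union of the copies of these faces.
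\end{lemma}

\begin{proof}
The isotropy group at $(z,v)$ is conjugate to $\Gamma\cap W_z$. If $z$ lies in no monochromatic face, the facets through $z$ have distinct, hence independent, colours and this group is trivial. Otherwise exactly one pair $F,F'$ of facets through $z$ shares a colour, and $\Gamma\cap W_z=\{1,r_Fr_{F'}\}$. Since $F$ and $F'$ are orthogonal, $r_Fr_{F'}$ has eigenvalues $\{-1,-1,1,1\}$ at $z$.
\end{proof}

\section{The construction of $M$}\label{construction}

We look for a colouring of the $120$-cell that satisfies Lemma \ref{orbifold} and is topologically the one in Example \ref{decagons}.

\subsection{The 120-cell and its rings}
We first recall the classical description of the $120$-cell, for which see \cite{Cox,SS,Dav}. Let $I$ be a regular icosahedron whose vertices are unit imaginary quaternions. The \emph{binary icosahedral group} $G$ consists of the $120$ unit quaternions $x$ such that the rotation $u\mapsto xux^{-1}$ preserves $I$. For a vertex $u$ of $I$, the element
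$$p_u=\cos\tfrac\pi5+u\sin\tfrac\pi5\in G$$
has order $10$ and rotates $I$ by $2\pi/5$ about $u$. The \emph{neighbours} of $x\in G$ are the elements of $G\setminus\{x\}$ closest to $x$, namely the twelve elements $p_ux$.

The \emph{$120$-cell} $P$ is the dual of the convex hull of $G$, and we realise it as a compact right-angled polyhedron in $\matH^4$. It has $600$ vertices, each lying in four facets, and one dodecahedral facet $F_x$ for each $x\in G$. The facets $F_x$ and $F_y$ are adjacent exactly when $x$ and $y$ are neighbours. Two, three or four distinct facets have a common point if and only if they are pairwise adjacent. They then intersect in a pentagon, an edge or a vertex, respectively.

Fix a vertex $o$ of $I$, set $p=p_o$, and consider the Hopf map $h(x)=xox^{-1}$ from $G$ onto the vertices of $I$. Its fibres $R_a=h^{-1}(a)$ are the twelve \emph{rings}. Each is a coset $x\langle p\rangle$, hence the vertex set of a regular decagon centred at the origin.

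\begin{lemma}\label{rings}
The neighbours of $x\in R_a$ are $xp$, $xp^{-1}$ and, for each of the five vertices $b$ adjacent to $a$, two consecutive elements $y,yp$ of $R_b$.
\end{lemma}

\begin{proof}
For $u=\pm a$ we have $p_ux=xp^{\pm1}$. For the other ten vertices $u$, the point $h(p_ux)$ is obtained by rotating $a$ by $2\pi/5$ about $u$, so it is adjacent to $a$. These ten neighbours thus lie in the five rings $R_b$.

A neighbour of $x$ in $R_b$ maximises the linear function $\langle x,\cdot\rangle$ on $R_b$, with positive value. A non-zero linear function on a regular decagon is maximal at one vertex or at two consecutive ones. Hence each of the five rings contains exactly two neighbours, and they are consecutive.
\end{proof}

\subsection{Two paths in the icosahedron}
View $I$ as a pentagonal antiprism with two pyramids attached. Its vertices are then two poles $N,S$ and the elements of $\matZ/10\matZ$. The vertex $j$ is adjacent to $j\pm1$ and $j\pm2$, and also to $N$ if $j$ is even and to $S$ if $j$ is odd. We divide the vertices into two lists:
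$$(a_1,\dots,a_6)=(N,0,1,3,5,7),\qquad (b_1,\dots,b_6)=(2,4,6,8,9,S).$$
\emph{Two vertices in the same list are adjacent if and only if they are consecutive in it.}

Pick $x_1\in R_{a_1}$. Using Lemma \ref{rings}, define $x_2,\dots,x_6$ by requiring that the neighbours of $x_i$ in $R_{a_{i+1}}$ be $x_{i+1}$ and $x_{i+1}p$. The $60$ facets over the first list are
$$F_{i,k}=F_{x_ip^k},\qquad 1\leq i\leq 6,\quad k\in\matZ/10\matZ.$$
Right multiplication by $p$ is an isometry, so by Lemma \ref{rings} the adjacent pairs among them are exactly
\begin{equation}\label{adjacent}
\{F_{i,k},F_{i+1,k}\},\qquad \{F_{i,k},F_{i,k+1}\},\qquad \{F_{i,k},F_{i+1,k+1}\}.
\end{equation}

\subsection{Merging the facets into blocks}
We group these $60$ facets into ten \emph{blocks}
$$U_k=F_{1,k}\cup\dots\cup F_{6,k},\qquad k\in\matZ/10\matZ,$$
and call the five faces $F_{i,k}\cap F_{i+1,k}$ the \emph{inner pentagons} of $U_k$. The second list gives in the same way ten blocks $V_l$, $l\in\matZ/10\matZ$, with five inner pentagons each. Every facet of $P$ belongs to exactly one of the twenty blocks.

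\begin{lemma}\label{disjoint}
The $100$ inner pentagons are pairwise disjoint.
\end{lemma}

\begin{proof}
If two of them meet, the facets containing them are pairwise adjacent. If they come from different lists, these facets lie over four distinct vertices of $I$. By Lemma \ref{rings} these four vertices are pairwise adjacent, which is impossible in an icosahedron.

The two lists play the same role, so we may assume that the pentagons are $F_{i,k}\cap F_{i+1,k}$ and $F_{j,l}\cap F_{j+1,l}$. By \eqref{adjacent}, each index changes by at most one between adjacent facets. This forces $j=i$ and, after exchanging the pentagons if necessary, $l=k+1$. But $F_{i+1,k}$ and $F_{i,k+1}$ are not adjacent.
\end{proof}

From now on all balls are PL. We use two standard facts \cite[Chapters 1 and 3]{RS}. The union of two $d$-balls meeting in a $(d-1)$-ball in the boundary of both is a $d$-ball. A PL homeomorphism between the boundaries of two balls extends to the balls, by coning.

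\begin{lemma}\label{chain}
Each $U_k$ is a $3$-ball, each $U_k\cap U_{k+1}$ is a disc, and non-consecutive blocks $U_k,U_j$ are disjoint. The same holds for the $V_l$.
\end{lemma}

\begin{proof}
By \eqref{adjacent}, non-consecutive blocks are disjoint, and $U_k$ is a chain of six dodecahedra in which consecutive ones share a pentagon and the others are disjoint. So $U_k$ is a ball. Now order the facets of $U_k\cup U_{k+1}$ as
$$(Z_1,\dots,Z_{12})=(F_{1,k+1},\,F_{1,k},\,F_{2,k+1},\,F_{2,k},\,\dots,\,F_{6,k+1},\,F_{6,k}).$$
By \eqref{adjacent}, $Z_r$ meets $Z_s$ if and only if $|r-s|\leq2$. Hence $U_k\cap U_{k+1}$ is the union of the eleven pentagons $Z_r\cap Z_{r+1}$. Consecutive ones share an edge and the others are disjoint, so this union is a disc.
\end{proof}

\subsection{The product of two decagons}
It remains to see how the $U_k$ meet the $V_l$. This is forced by the two previous lemmas.

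\begin{prop}\label{product}
There is a PL homeomorphism $P\to D\times D$ that sends $U_k$ to $E_k\times D$ and $V_l$ to $D\times E_l$ for all $k,l$.
\end{prop}

\begin{proof}
By Lemma \ref{chain}, the sets $U=\bigcup U_k$ and $V=\bigcup V_l$ are cyclic chains of balls in $\partial P\cong S^3$. They are thus complementary solid tori, with common boundary $T=U\cap V$ and with meridian discs $U_k\cap U_{k+1}$ and $V_l\cap V_{l+1}$. Let $\alpha_k,\beta_l\subset T$ be the boundaries of these discs. The ten circles $\alpha_k$ are pairwise disjoint, and so are the ten circles $\beta_l$.

\emph{Every $\alpha_k$ meets every $\beta_l$.} Otherwise $\alpha_k$ would lie in the contractible set $V\setminus(V_l\cap V_{l+1})$. The non-zero class $[\alpha_k]\in H_1(T)$ would then vanish in both $H_1(U)$ and $H_1(V)$. This contradicts the Mayer--Vietoris sequence, since $H_2(S^3)=0$.

\emph{They meet only once.} A point of $\alpha_k\cap\beta_l$ lies in the four blocks $U_k$, $U_{k+1}$, $V_l$, $V_{l+1}$. It is therefore a vertex of $P$ whose four facets belong to distinct blocks, so it lies in no inner pentagon. By Lemma \ref{disjoint}, the number of vertices lying in no inner pentagon is
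$$600-5\cdot100=100.$$
The $100$ sets $\alpha_k\cap\beta_l$ are disjoint and non-empty, so each is a single vertex.

At this vertex $\beta_l$ crosses $\alpha_k$, because one of its two edges lies in $U_k$ and the other in $U_{k+1}$. Hence each $\beta_l$ meets each annulus $U_k\cap T$ in a single arc, which joins $\alpha_{k-1}$ to $\alpha_k$. The twenty circles therefore form a standard $10\times10$ grid on $T$, whose squares are the sets $U_k\cap V_l$.

The cells of this grid, the twenty meridian discs, the twenty blocks and $P$ itself decompose $P$ into balls. Match them with the faces of $D\times D$ by sending $U_k$ to $E_k\times D$, $V_l$ to $D\times E_l$, and intersections to intersections. This is a bijection that preserves dimensions and incidences. We realise it by a PL homeomorphism, starting from the vertices and coning in order of increasing dimension.
\end{proof}

\subsection{The orbifold $M$}
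Define a colouring $\lambda$ of $P$ in $(\matZ/2\matZ)^4$ as follows. The facets in $U_k$ get $e_1$ for $k$ odd and $e_2$ for $k$ even. The facets in $V_l$ get $e_3$ for $l$ odd and $e_4$ for $l$ even. Set $M=X(P,\lambda)$.

\begin{prop}\label{main}
The space $M$ is a hyperbolic $\pi$-orbifold, and it is PL homeomorphic to $\Sigma_4\times\Sigma_4$.
\end{prop}

\begin{proof}
Distinct blocks of the same colour are disjoint by Lemma \ref{chain}. So the monochromatic faces are the inner pentagons, and Lemmas \ref{disjoint} and \ref{orbifold} give the first claim. The homeomorphism of Proposition \ref{product}, applied to each of the $16$ copies of $P$, carries the gluings that define $M$ to those of Example \ref{decagons}.
\end{proof}

The next statement is not needed for the Theorem.

\begin{prop}
The singular set of $M$ consists of $100$ disjoint totally geodesic surfaces of genus $2$. There is a closed hyperbolic manifold $\tilde M$ that double covers $M$, branched along them.
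\end{prop}

\begin{proof}
Let $f$ be an inner pentagon, say between two facets coloured $e_1$. Each edge of $f$ lies in one further facet. By Lemma \ref{disjoint} these five facets have colours in $\{e_2,e_3,e_4\}$, and consecutive ones have different colours. Since five is odd, all three colours occur. The eight copies of $f$ in $M$ thus form a connected surface, orientable as in Example \ref{decagons}, with Euler characteristic $8-20+10=-2$.

Now add a fifth coordinate to $\lambda$, equal to $i$ modulo $2$ on the facets over $a_i$ and over $b_i$. The two facets containing an inner pentagon now differ in this coordinate, so the new homomorphism $W\to(\matZ/2\matZ)^5$ is injective on every $W_z$. Its kernel acts freely on $\matH^4$ and has index two in $\Gamma$. The quotient is $\tilde M$.
\end{proof}

The branched covering gives $\chi(\tilde M)=2\cdot36+2\cdot100=272$. This agrees with the tessellation of $\tilde M$ by $32$ copies of $P$, whose orbifold Euler characteristic is $17/2$.

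\section{The symplectic structure}\label{symplectic}

As in \cite{LM}, we have built $M$ as a PL manifold. A PL four-manifold has a compatible smooth structure, unique up to diffeomorphism \cite{Cer,HM}. By Proposition \ref{main}, $M$ is therefore diffeomorphic to $\Sigma_4\times\Sigma_4$.

\begin{proof}[Proof of the Theorem]
The surface $\Sigma_{3m+1}$ is an unbranched $m$-fold cover of $\Sigma_4$. Hence $\Sigma_{3m+1}\times\Sigma_{3n+1}$ is an unbranched cover of $M$, and the hyperbolic $\pi$-orbifold structure of $M$ lifts to it. The sum of the pull-backs of area forms on the two factors is a symplectic form. These manifolds have Euler characteristic $36mn$, so infinitely many of them are distinct.
\end{proof}

\begin{thebibliography}{Med90}

\bibitem[Cer68]{Cer} J. Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$}, Lecture Notes in Math. 53, Springer, 1968.

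\bibitem[Cox73]{Cox} H. S. M. Coxeter, \emph{Regular polytopes}, third edition, Dover, 1973.

\bibitem[Dav08]{Dav} M. W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem[Ero24]{Ero} N. Erokhovets, \emph{Hyperelliptic four-manifolds defined by vector-colorings of simple polytopes}, arXiv:2407.20575.

\bibitem[HM74]{HM} M. W. Hirsch and B. Mazur, \emph{Smoothings of piecewise linear manifolds}, Ann. of Math. Studies 80, Princeton University Press, 1974.

\bibitem[LeB02]{LeB} C. LeBrun, \emph{Hyperbolic manifolds, harmonic forms, and Seiberg--Witten invariants}, Geom. Dedicata 91 (2002), 137--154.

\bibitem[LM26]{LM} F. Lin and B. Martelli, \emph{Symplectic four-manifolds and hyperbolic $\pi$-orbifolds}, arXiv:2610.15698.

\bibitem[L\"ob31]{Lob} F. L\"obell, \emph{Beispiele geschlossener dreidimensionaler Clifford--Kleinscher R\"aume negativer Kr\"ummung}, Ber. Verh. S\"achs. Akad. Wiss. Leipzig 83 (1931), 167--174.

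\bibitem[Med90]{Med} A. D. Mednykh, \emph{Three-dimensional hyperelliptic manifolds}, Ann. Global Anal. Geom. 8 (1990), 13--19.

\bibitem[RS72]{RS} C. P. Rourke and B. J. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

\bibitem[SS13]{SS} S. Schleimer and H. Segerman, \emph{Puzzling the $120$-cell}, arXiv:1310.3549.

\bibitem[Sto25]{Sto} M. Stover, \emph{A hyperbolic $4$-orbifold with underlying space $\mathbb{P}^2$}, arXiv:2506.11667.

\bibitem[Tau94]{Tau} C. H. Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. 1 (1994), 809--822.

\bibitem[Ves87]{Ves} A. Yu. Vesnin, \emph{Three-dimensional hyperbolic manifolds of L\"obell type}, Siberian Math. J. 28 (1987), 731--734.

\bibitem[VM99]{VM} A. Yu. Vesnin and A. D. Mednykh, \emph{Three-dimensional hyperelliptic manifolds and Hamiltonian graphs}, Siberian Math. J. 40 (1999), 628--643.

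\end{thebibliography}

\end{document}
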